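\documentclass[10pt]{iopart}
\usepackage{iopams}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\half}{{\textstyle\frac12}}
\def\eq#1{(\ref{#1})}

\begin{document}

\title{A white wall above a lattice of black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every plane lattice and every small enough mass $m$, Einstein's vacuum equation has a static solution with a black hole of mass $m$ at each lattice point. There are no struts, and time translation is the only continuous symmetry. On one side of the lattice, space is complete. On the other it ends at a distance close to $1/3g$, where $g$ is the Newtonian field of the lattice, at a singular boundary of Taub's type which reflects geodesics like a mirror. Thus a white wall needs neither plane symmetry nor matter.
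\end{abstract}

\section{Introduction}

Much of what we know about strong gravitational fields comes from very symmetric solutions. When one of them behaves in a surprising way, it is fair to ask whether gravity or the symmetry is responsible.

The white wall is a case in point. Gamboa Sarav\'{\i} \cite{ww} interpreted Taub's vacuum metric \cite{taub}
\beq\label{taubmet}
ds^2=-(1-3gh)^{-2/3}dt^2+(1-3gh)^{4/3}(dx^2+dy^2)+dh^2
\eeq
as the field above a homogeneous plane distribution of matter. Space then ends at the height $h=1/3g$, at an empty singular boundary that turns geodesics back. Later work treated fluid sources in detail \cite{fluids}, including slabs with Taub's field on one side and Rindler's flat field on the other \cite{slab}, and passed to higher dimensions \cite{higher}. All these sources are exactly plane symmetric.

In this paper we obtain a white wall from a source that is as far from homogeneous as possible, a plane lattice of black holes. Linear chains of static black holes have long been known \cite{myers,kn}, because axial symmetry reduces them to a linear problem. A plane lattice has no such reduction and, to our knowledge, none has been constructed before.

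We write a static metric as $ds^2=-N^2dt^2+q$. We call a boundary surface $W$ a {\em white wall} if $n=1/N$ and the Riemannian metric $q^*=N^4q$ extend smoothly to $W$, with $n=0$ and $dn\neq0$ there. For \eq{taubmet} one has $q^*=dn^2/g^2+dx^2+dy^2$. Such a boundary is a regular zero area singularity in the sense of \cite{bj}.

Our result is the following. {\em Let $\Lambda$ be any lattice in the plane $z=0$, with cells of area $A$. Let $m>0$ be small enough, and put $g=2\pi m/A$. Then there is a smooth $\Lambda$-periodic static vacuum metric on a half-space $z<L$, with a ball removed around each lattice point, that has these properties.}
\begin{enumerate}
\item {\em Each ball is bounded by a non-degenerate horizon, of surface gravity $1/4m$ and area $16\pi m^2(1+O(m^{3/2}))$.}
\item {\em The plane $z=L$ is a white wall, at proper distance $(1+O(m))/3g$ from the plane $z=3$. Between the two, the metric differs from a Taub metric by $O(me^{-\epsilon z})$. If $d$ is the distance to the wall, then $d^4R_{abcd}R^{abcd}\to64/27$ as $d\to0$.}
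\item {\em Space is complete towards $z=-\infty$. There the metric differs by $O(me^{-\epsilon\sqrt{|z|}})$ from a static Kasner metric with exponents $(1,0,0)+O(m)$. For the square and triangular lattices this is Rindler's metric.}
\item {\em Every Killing field is a multiple of $\partial_t$.}
\item {\em No timelike geodesic reaches the wall, and exactly one light path ends at each of its points. Every other causal geodesic that rises above a height of order $\log(1/m)$ comes back down. Light rays tending to one that hits the wall converge to that ray followed by its own reversal.}
\end{enumerate}
The black holes can also be replaced by bodies of ordinary matter. We construct the metric in Sec.~2 and study its geodesics in Sec.~3.

We set the speed of light and Newton's constant to one, and the cosmological constant to zero. The unit of length is such that non-zero vectors of $\Lambda$ have length at least $4$. The constants $C$ and $\epsilon>0$ depend only on $\Lambda$, and metrics are compared in orthonormal frames. We write $\nabla^2$ for the Hessian and $\Delta=\nabla^a\nabla_a$.

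\section{The metric}

\subsection{Horizons and walls}

To a static metric we attach the two Riemannian metrics
\beq
G=N^2d\tau^2+q,\qquad G^*=N^{-2}d\tau^2+N^4q .
\eeq
All our tensors are invariant under $\tau\to\pm\tau+{\rm const}$. In an orthonormal frame a symmetric tensor is then a pair $u=(u_0,u_{ij})$, where $u_0$ is the $\tau\tau$ component. We define the involution
\[
\iota(u_0,u_{ij})=(-u_0,\;u_{ij}+2u_0\delta_{ij}).
\]

Put $U=\log N$ and $\gamma=N^2q$. The frame components of $\Ric(G)$ are $N^2(-\Delta_\gamma U,\,X_{ij}+\delta_{ij}\Delta_\gamma U)$, where $X_{ij}$ are the components of $\Ric(\gamma)-2dU^2$ in a frame orthonormal for $\gamma$. Since $G^*$ is obtained by changing the sign of $U$,
\beq\label{buch}
\Ric(G^*)=N^{-4}\,\iota\,\Ric(G).
\eeq
This is Buchdahl's reciprocity \cite{buch}. A non-degenerate horizon is a surface at which $G$ closes smoothly, with $\tau$ as a polar angle. A surface at which $G^*$ does so is a white wall. We shall therefore work with $G$ near the black holes and with $G^*$ near the wall.

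If $\theta$ is an orthonormal coframe of $G$, let $G_u$ be the metric with orthonormal coframe $e^{u/2}\theta$. Tensors belonging to $G_u$ are always recorded by their components in this coframe. Notice that $(G_u)^*=(G^*)_{\iota u}$.

We also use the operators $\beta_Gf={\rm div}f-\half d\,\trace f$ and $D_GY=\nabla_{(a}Y_{b)}$. The Bianchi identity reads $\beta_G\Ric(G)=0$. At a Ricci-flat metric, $\beta_GD_G=\half\Delta$, and the linearized Ricci tensor is $\half\Delta_L+D_G\beta_G$, where $\Delta_L$ is the Lichnerowicz Laplacian. At the flat metric $d\tau^2+\delta$ one has $\beta_G\iota=\beta_G$ and $\iota D_G=D_G$.

\subsection{An approximate solution}

We work on $T\times\mathbb R$, where $T=\mathbb R^2/\Lambda$, and denote by $r$ the distance to the origin. Everything is required to be invariant under $(x,y)\to(-x,-y)$. The potential of a unit point mass is
\beq\label{V}
V=c-\frac{2\pi|z|}{A}+\frac{2\pi}{A}\sum_{k\neq0}\frac{e^{ik\cdot{\bf x}-|k||z|}}{|k|},\qquad {\bf x}=(x,y).
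\eeq
The sum runs over the dual lattice, and we call $k_1$ the least value of $|k|$ in it. Near the origin $V-1/r$ is harmonic and even, so we can choose $c$ such that $V=1/r+O(r^2)$.

Let $N=\chi/\phi$ and $q=\phi^4\delta$, with $\phi$ and $\chi$ harmonic in flat space. Then the $\tau\tau$ component of $\Ric(G)$ vanishes, and the Cartesian spatial components are the trace-free part of $(6\,d\phi\,d\chi-\phi\nabla^2\chi-\chi\nabla^2\phi)/\phi\chi$. We take
\beq\label{ansatz}
\phi=1-\half gz+\half mV,\qquad \chi=1-\half gz-\half mV .
\eeq
The Ricci tensor is then the trace-free part of
\beq\label{err}
\frac{3g^2dz^2+m^2(V\nabla^2V-3\,dV^2)}{2\phi\chi}.
\eeq
The term of order $r^{-4}$ is pure trace, so the Ricci tensor is $O(m^2/r)$ for $2m\le r\le1$.

Put $\phi_0=1+mc/2$ and $\chi_0=1-mc/2$. Apart from the exponentially small sum in \eq{V},
\[
(\phi,\chi)=(\phi_0-gz,\;\chi_0)\quad(z>0),\qquad
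(\phi,\chi)=(\phi_0,\;\chi_0-gz)\quad(z<0).
\]
The first pair gives Taub's metric and the second Rindler's. Near the origin \eq{ansatz} is close to Schwarzschild's pair $1\pm m/2r$. A single formula thus joins the three solutions.

We make three changes to it. Let $\eta(s)$ be a smooth monotone function, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$.

First, for $r\le2m$ we multiply the terms $gz$ and $V-1/r$ in \eq{ansatz} by $\eta(r/m)$. For $m/2\le r\le m$ the metric is now exactly Schwarzschild's, with the horizon at $r=m/2$.

Second, we multiply the sum in \eq{V} by $1-\eta(\sqrt m\,|z|)$.

Third, we introduce eight parameters $p=(b_+,b_-,b_0,B,H)$. The first three are numbers, $B$ and $H$ are symmetric $2\times2$ matrices, and $\trace B=0$. We assume $|p|\le Rm^2$, with $R$ to be fixed later. From now on $m$ is small depending on $R$, and $C$ does not depend on $R$.

Above the lattice we replace $\phi$ by $\phi-b_+z\,\eta(z)$. It vanishes at
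\[
z=L=\phi_0/(g+b_+),
\]
and we call this surface $W$. For $z\ge2/\sqrt m$, and a suitable period of $\tau$, $G^*$ is a flat metric on part of $\mathbb R^2\times T$, with polar radius proportional to $\rho=L-z$.

Below the lattice we put
\[
\zeta_0=1-gz/\chi_0,\qquad \zeta=\zeta_0-b_-z,\qquad K=B/g+\half(1-\nu)I,
\]
where $\nu$ is the root near $1$ of $\nu^2+\trace K^2=1$. Then also $\nu+\trace K=1$. With $\eta_-=\eta(-z)$, we make the replacements
\beq
N\to N\,(e^{b_0}\zeta^\nu/\zeta_0)^{\eta_-},\qquad
d{\bf x}\to\zeta^{\eta_-K}e^{\eta_-H}d{\bf x}.
\eeq
For $z\le-2/\sqrt m$ this gives an exact Kasner solution, whose exponents are $\nu$ and the eigenvalues of $K$.

From here on $G$ denotes this background, defined for $r\ge m/2$ and $z\le L$.

We need the effect of $p$ at bounded $z$. Up to a multiple of $dz^2$ that depends only on $z$, which is pure gauge, and up to terms $O_R(m^3)$, it is the perturbation
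\begin{eqnarray*}
v=2\eta(z)\,z\,b_+(d\tau^2-2dx^2-2dy^2)\\
\qquad+\,2\eta(-z)\left[(b_0-b_-z)\,d\tau^2+d{\bf x}\cdot(H-zB)\,d{\bf x}\right].
\end{eqnarray*}
Its linearized Ricci tensor in flat space is $S(p)=-\half v''-\half(\trace v'')\,dz^2$, which is supported in $1\le|z|\le2$. The part $S^\parallel$ along $\tau,x,y$ has the moments
\begin{eqnarray}
\int S^\parallel dz=-b_+(d\tau^2-2dx^2-2dy^2)-b_-d\tau^2-d{\bf x}\cdot B\,d{\bf x},\nonumber\\
\int zS^\parallel dz=-b_0\,d\tau^2-d{\bf x}\cdot H\,d{\bf x}.\label{mom}
\end{eqnarray}
These two moments can be prescribed arbitrarily, and they determine $p$. This is where it matters that one end is Taub's and the other is close to Rindler's.

\subsection{The equation for the correction}

Let $a=\zeta^{\eta_-|K|}$ for $z\le-1$, where $|K|$ is the operator norm, and $a=1$ for $z\ge-1$. Define $\hat z$ by $d\hat z=dz/a$ and $\hat z(0)=0$. We introduce a length scale and a weight,
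\[
\ell=a\min(r,1),\qquad w=\min(r,1)^{-1/2}e^{-\epsilon|\hat z|},\qquad\epsilon=k_1/4 .
\]
Fix $0<\alpha<1$. For $j=0,1,2,3$, let $\|f\|_j$ be the supremum, over all points, of $\ell^j/w$ times the $C^{3-j,\alpha}$ norm of $f$ on the ball of radius $\ell/10$ about the point. Lengths in that ball are measured in units of $\ell$, and the torus is unwrapped. We use $G$ for $z\le3$ and $G^*$ for $z\ge2$, in the latter case replacing a symmetric tensor $f$ by $\iota f$. A finite norm thus includes regularity at the horizon and at the wall.

With $\vartheta=\eta(z-1)$, we pass from $G$ to $G^*$ by defining
\begin{eqnarray}
F(u)=(1-\vartheta)\Ric(G_u)+\vartheta\,\iota\,\Ric((G_u)^*),\nonumber\\
\beta=(1-\vartheta)\beta_G+\vartheta\beta_{G^*}\iota,\qquad
D=(1-\vartheta)D_G+\vartheta\,\iota D_{G^*}.
\end{eqnarray}
By \eq{buch}, $F(u)=\sigma\Ric(G_u)$, where $\sigma=1-\vartheta+\vartheta N_u^{-4}>0$ and $N_u$ is the lapse of $G_u$. So we must solve $F(u)=0$.

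The background satisfies
\beq\label{small}
\|F(0)-S(p)\|_2\le Cm^2 .
\eeq
To see this, we go through the regions in turn.
\begin{itemize}
\item For $r\le m$ there is no error. For $m\le r\le2m$ the metric is within $O(m^2)$ of Schwarzschild's, so $r^2F(0)=O(m^2)$.
\item In the rest of $|z|\le3$, the bound follows from \eq{err} and the definition of $S$.
\item For $3\le|z|\le2/\sqrt m$ the metric is a sum of three terms. One is an exact solution within $O(m|z|)$ of the flat metric. Another is a solution of the flat linearized equation, of size $me^{-k_1|z|}$ and cut off where $|z|\ge1/\sqrt m$. The last is $O(m^2|z|e^{-k_1|z|})$. Hence $F(0)=O(m^2e^{-k_1|z|/2})$.
\item For larger $|z|$ there is again no error.
\end{itemize}

On Schwarzschild's metric the function $Z=(1+m^2/4r^2)z$ is harmonic. Its Hessian is the decaying perturbation produced by moving the hole vertically. Let $\omega_1$ be the positive multiple of $(1-\eta(2r/m))\nabla^2Z$ with $\|\omega_1\|_2=1$, and let $\omega_2=\eta'(z)\,dz^2$.

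We first solve a gauge-fixed equation of DeTurck's type \cite{det}, with some extra unknowns $\lambda_1,\lambda_2,\lambda_3$ and $\tilde p$:
\begin{eqnarray}
F(u)-S(p)+S(\tilde p)=DY+\lambda_1\omega_1+\lambda_2\omega_2,\label{main}\\
Y=\beta u+\lambda_3\,\eta'(z)\,dz.\nonumber
\end{eqnarray}
Denoting the mean over $T$ by a bar, we impose
\beq\label{side}
\int\langle u,\omega_1\rangle=0,\qquad \bar u|_W=0,\qquad \partial_\rho\overline{(\beta u)}_z\big|_W=0 .
\eeq
With $P=F'(0)-D\beta$, the linear part of \eq{main} is
\beq
{\cal L}(u,\lambda,\tilde p)=Pu+S(\tilde p)-\lambda_1\omega_1-\lambda_2\omega_2-\lambda_3D(\eta'dz).
\eeq

To invert it we use the standard theory of weighted spaces \cite{lm,pr}, in the following form. For non-integer $\delta$, the Laplacian of $\mathbb R^3\setminus\{0\}$ is an isomorphism between the scaled H\"older spaces with weights $r^{-\delta}$ and $r^{-\delta-2}$. An elliptic operator that tends to this Laplacian on an asymptotically Euclidean end, the rest of the manifold being compact, is Fredholm for the same weights. If it is formally self-adjoint and $\delta=1/2$, its range is the annihilator of its kernel. Our tensors do not depend on $\tau$, so this applies to Schwarzschild's $G$.

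\subsection{The linear problem near a black hole}

In this subsection the background is the whole Schwarzschild exterior, with $\ell=r$ and $w=r^{-1/2}$. By scaling, all constants are independent of $m$. We claim that {\em every solution of $\Delta_Lu=0$ with $\|u\|_0<\infty$ is a multiple of $\nabla^2Z$.}

The Bianchi identity gives $\Delta\beta u=0$. Since $\beta u$ decays, it vanishes by the maximum principle. Hence $u$ solves the linearized vacuum equation.

We now use the cylindrical variables of Agostiniani and Mazzieri \cite{am},
\[
N=\tanh(s/2),\qquad \hat q=(1-N^2)^2q/4m^2 .
\]
Schwarzschild's metric becomes $\hat q=ds^2+d\Omega^2$ with $s\ge0$. With all operations referring to $\hat q$, the vacuum equations are
\beq\label{cyl}
\Delta s=0,\qquad \Ric=\coth s\;\nabla^2s-ds\otimes ds+|ds|^2\hat q .
\eeq
Bochner's formula then gives
\beq\label{boch}
\Delta|ds|^2-\coth s\,\langle d|ds|^2,ds\rangle=2|\nabla^2s|^2 .
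\eeq

Let $\psi$ be the variation of $|ds|^2$ due to $u$. It is gauge invariant, because $|ds|=1$ on the background. The right side of \eq{boch} is of second order, so
\[
\psi''-\coth s\;\psi'+\Delta_{S^2}\psi=0 .
\]
In the original variables $|ds|=4m|dN|_q/(1-N^2)^2$. A smooth $u$ does not change the surface gravity, so $\psi=0$ at $s=0$. At infinity the same formula gives $\psi=O(r^{1/2})=O(e^{s/2})$. Comparison with arbitrarily small multiples of the solution $\cosh s-1$ shows that $\psi=0$.

Next we fix the gauge. The vector field $\half u_0\sinh s\,\partial_s$ removes the variation of $s$. A field tangent to the spheres, obtained by integration from $s=0$, then removes the mixed components of the variation of $\hat q$. By parity in $s$, both fields are smooth at the horizon. Since $\psi=0$, what remains is a variation $\kappa(s)$ of the metric of the spheres.

The first equation in \eq{cyl} gives $\trace\kappa'=0$, and the mixed components of the second give ${\rm div}\,\kappa'=0$. The sphere has no non-zero transverse trace-free tensors, so $\kappa'=0$. The tangential components now say that $\kappa$ does not change the Gauss curvature, so $\kappa$ is a Lie derivative of $d\Omega^2$. Thus $u=DX$ for a smooth vector field $X$.

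Second derivatives of $X$ are determined by $\nabla u$ and the curvature. In Cartesian components, with $m=1$, this gives
\[
|\partial^2X|\le C\left(r^{-2}|\partial X|+r^{-3}|X|+r^{-3/2}\right).
\]
By Gronwall's inequality, $X$ is a linear field plus $O(r^{1/2})$. The linear field is a rotation, because $u\to0$, and we discard it. Now $\Delta X=2\beta u=0$, so the flat Laplacian of $X$ is $O(r^{-5/2})$ and $X$ tends to a constant vector. Subtracting gradients of $Z$ and of its rotated copies leaves a decaying harmonic field, which vanishes. Our reflection symmetry keeps only $Z$, and the claim is proved.

Two consequences follow.

(I1) {\em The map $(u,\lambda_1)\mapsto\half\Delta_Lu-\lambda_1\omega_1$, restricted by $\int\langle u,\omega_1\rangle=0$, is an isomorphism for the norms $\|u\|_0+|\lambda_1|$ and $\|\cdot\|_2$.} Indeed, the kernel and the cokernel of $\Delta_L$ are spanned by $\nabla^2Z$, and $\int\langle\omega_1,\nabla^2Z\rangle>0$.

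(I2) $\|Y\|_1+|\lambda_1|\le C\|\beta(DY+\lambda_1\omega_1)\|_3$. Indeed, $\beta D=\half\Delta$ is Fredholm, and it is injective by the maximum principle. Its range annihilates $dZ$, because $Y=O(r^{-3/2})$. On the other hand $\int\langle\beta\omega_1,dZ\rangle=-\int\langle\omega_1,\nabla^2Z\rangle\neq0$.

\subsection{The linear problem away from the black holes}

On $T\times(-\infty,L]$ with the origin removed, and with the same $\ell$ and $w$ as in Sec.~2.3, consider
\beq
\Delta_0=\partial_{\hat z}^2+\Delta_T+\vartheta\left(\rho^{-1}\partial_\rho-j^2\rho^{-2}\right).
\eeq
It acts on the components of $\iota u$ or of $Y$. We take $j=2$ on the difference of the $zz$ and $\tau\tau$ components, and $j=1$ on components with exactly one index $z$. We take $j=0$ on the sum of the $zz$ and $\tau\tau$ components and on the horizontal ones. For $z\ge3$, $\Delta_0$ is then the Laplacian of flat $\mathbb R^2\times T$.

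The operator $\Delta_T$ is the Laplacian of the flat torus metric $a^{-2}|\zeta^{\eta_-K}e^{\eta_-H}d{\bf x}|^2$, which is just $|d{\bf x}|^2$ for $z\ge-1$. This metric is at most $2|d{\bf x}|^2$, so the non-zero eigenvalues of $-\Delta_T$ are at least $k_1^2/2$.

On $r\ge m^{3/4}$ we have, up to operators whose norms tend to zero with $m$,
\beq\label{model}
Pu\simeq-\half a^{-2}\Delta_0u,\qquad \beta DY\simeq\half a^{-3}\Delta_0(aY).
\eeq
In fact, for $|z|\le3$ the background is flat up to $O(m/r+m)$, and there $\vartheta/\rho=O(m)$. Higher up, $G^*$ is the flat model up to $O(m)$. Lower down, the connection coefficients are $O(m/\zeta)$, while $a\le\zeta$.

We prove two statements, with constants independent of $m$ and $p$.

(O1) {\em The map}
\[
(u,\lambda_2,\lambda_3,\tilde p)\mapsto-\half a^{-2}\Delta_0u+S(\tilde p)-(\lambda_2\eta'+\lambda_3\eta'')\,dz^2,
\]
{\em restricted by the two conditions at $W$ in \eq{side}, is an isomorphism with bounded inverse.} The norms are again $\|\cdot\|_0$ and $\|\cdot\|_2$.

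(O2) {\em If $\partial_\rho\bar Y_z=0$ on $W$, then}
\[
\|Y\|_1+|\lambda_2|\le C\|a^{-3}\Delta_0(aY)+\lambda_2\eta''dz\|_3 .
\]

Consider first $\Delta_0u=f$, where $f$ is regular at the origin and bounded by $e^{-\epsilon|\hat z|}$ in the local H\"older norms. We treat separately the mean over $T$ and the part of zero mean.

For the part of zero mean, let $y(\hat z)$ be the $L^2(T)$ norm of the components of $\iota u$. In the weak sense,
\[
\partial_{\hat z}^2y+\vartheta\rho^{-1}\partial_\rho y-\half k_1^2y\ge-Ce^{-\epsilon|\hat z|}.
\]
Take the function equal to $e^{\epsilon\hat z}$ for $z\le0$ and to $\cosh\epsilon\rho/\cosh\epsilon L$ for $z\ge0$. Its corner at $z=0$ is concave and $2\epsilon^2<k_1^2/2$, so a multiple of it is a supersolution. Therefore $y\le Ce^{-\epsilon|\hat z|}$. The tori have bounded diameter, so interior Schauder estimates give the corresponding H\"older bound. The same comparison gives uniqueness. It also gives existence, as a limit of Dirichlet problems on truncated cylinders.

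For the mean we have ordinary differential equations. By the reflection symmetry only $j=0$ and $j=2$ occur. On the disc $\rho\le1$ we solve the Dirichlet problem and add multiples of the regular homogeneous solutions $1$ and $\rho^2$. The constants serve to make $\bar u=0$ on $W$. The solution $\rho^2$ has $(\beta u)_\rho$ equal to a non-zero multiple of $\rho$, and serves to meet the last condition in \eq{side}. So there is exactly one regular solution obeying the conditions at $W$, and it is $O(e^{-\epsilon L})$ on the disc.

We continue this solution downwards. The kernel that propagates it from $\rho'\ge1$ to $\rho\ge\rho'$ is bounded by $C(1+\rho-\rho')^2$, so it is $O(e^{-\epsilon z})$ for $z\ge0$. For $z\le0$ it has the form
\beq\label{lin}
\bar u=\alpha_0+\alpha_1\hat z+O(e^{-\epsilon|\hat z|}),\qquad|\alpha_0|+|\alpha_1|\le C .
\eeq
Its norm is finite exactly when $\alpha_0=\alpha_1=0$. For a source supported in $|z|\le2$ one has $\alpha_0=\int\hat z\bar f\,d\hat z$ and $\alpha_1=-\int\bar f\,d\hat z$. By \eq{mom}, a unique bounded $\tilde p$ cancels the components of $\alpha_0$ and $\alpha_1$ along $\tau,x,y$. Since
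\beq\label{etamom}
\int\eta'dz=1,\qquad\int\eta''dz=0,\qquad\int z\eta''dz=-1,
\eeq
unique bounded $\lambda_2$ and $\lambda_3$ then cancel the $zz$ components.

If the source is singular at the origin, we first subtract a cut-off solution on $\mathbb R^3\setminus\{0\}$. This leaves a regular source. A harmonic function of size $r^{-1/2}$ has a removable singularity, so uniqueness is not affected. This proves (O1).

For (O2) we make the same subtraction. What remains of $Y$ is harmonic near the origin and of size $r^{-3/2}$. By symmetry it is a regular field plus $c_1\,dz/r$, the latter cut off at $r=1$. The regular field is treated as above. Its mean has only a $z$ component, with $j=1$, and the condition at $W$ fixes the coefficient of the homogeneous solution $\rho$.

The source of this regular field has three parts. One is controlled by the right side of (O2). Another is $c_1$ times a fixed smooth function of compact support and non-zero integral. The last is $-\lambda_2\eta''dz$. By \eq{etamom}, the conditions $\alpha_0=\alpha_1=0$ form an invertible triangular system for $c_1$ and $\lambda_2$. Both are therefore controlled, and then so is $Y$. This proves (O2).

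\subsection{The exact solution}

We now join the two linear problems. On $r\le m^{1/4}$ the background is within $O(m)$ of Schwarzschild's, and on $r\ge m^{3/4}$ we have \eq{model}. Choose three cut-off functions of $\log r/\log m$:
\begin{itemize}
\item $\xi$ equals $1$ for $r\le m^{2/3}$ and $0$ for $r\ge m^{1/3}$;
\item $\xi_1$ equals $1$ for $r\le m^{1/3}$ and $0$ for $r\ge m^{1/4}$;
\item $\xi_2$ equals $0$ for $r\le m^{3/4}$ and $1$ for $r\ge m^{2/3}$.
\end{itemize}
Their commutators with $P$ and $\beta D$ have norm $O(1/|\log m|)$.

Apply (I1) to $\xi u$ and (O1) to $(1-\xi)u$, add, and absorb the small terms. For $u$ satisfying \eq{side} we get
\beq\label{inv}
\|u\|_0+|\lambda|+|\tilde p|\le C\|{\cal L}(u,\lambda,\tilde p)\|_2 .
\eeq
Conversely, given $f$, solve (I1) with source $\xi f$ and (O1) with source $(1-\xi)f$. Multiply the two tensors obtained by $\xi_1$ and $\xi_2$, and add them. This solves ${\cal L}(u,\lambda,\tilde p)=f$ up to an error $o(1)\|f\|_2$. Hence ${\cal L}$ is an isomorphism, with inverse bounded by \eq{inv}.

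In the same way, (I2) and (O2) give
\beq\label{vec}
\|Y\|_1+|\lambda_1|+|\lambda_2|\le C\|\beta(DY+\lambda_1\omega_1+\lambda_2\omega_2)\|_3
\eeq
whenever $\partial_\rho\bar Y_z=0$ on $W$.

Let $Q(u)=F(u)-F(0)-F'(0)u$. The background has bounded geometry on the scale $\ell$, and $w\le Cm^{-1/2}$. Therefore, on the ball $\|u\|_0\le m$,
\[
\|Q(u)-Q(u')\|_2\le Cm^{-1/2}(\|u\|_0+\|u'\|_0)\,\|u-u'\|_0 .
\]
Equation \eq{main} reads ${\cal L}(u,\lambda,\tilde p)=S(p)-F(0)-Q(u)$. By \eq{small}, \eq{inv} and the contraction principle, it has a unique solution in that ball, and
\beq\label{bound}
\|u\|_0+|\lambda|+|\tilde p|\le C_1m^2 .
\eeq
The constant $C_1$ does not depend on $R$, and we now fix $R=C_1$.

For fixed $m$, the map $p\mapsto\tilde p$ is continuous. Indeed, if a sequence of values of $p$ converges, the backgrounds converge locally smoothly, once the walls are aligned by a change of $z$ and their $\tau$ periods are normalized. By \eq{bound}, any subsequence of the solutions has a further subsequence converging locally in $C^3$. The limit solves \eq{main} and \eq{side} in the same ball, so it is the unique solution. Thus $p\mapsto\tilde p$ maps the ball $|p|\le Rm^2$ continuously into itself, and Brouwer's theorem gives a $p$ with $\tilde p=p$.

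For this $p$ we have $F(u)=DY+\lambda_1\omega_1+\lambda_2\omega_2$. By \eq{buch} and the Bianchi identity, $F(u)$ is annihilated by the operator
\[
\beta_uf=(1-\vartheta)\,\beta_{G_u}(f/\sigma)+\vartheta\,\beta_{(G_u)^*}\!\left(\iota f/(\sigma N_u^4)\right).
\]
Now $u=O(m^{3/2})$ on the scale $\ell$, and $N_u=1+O(m)$ for $2\le z\le3$. Hence $\|(\beta_u-\beta)f\|_3\le Cm\|f\|_2$. By \eq{side}, $Y$ obeys the condition at $W$ required in \eq{vec}. So
\[
\|Y\|_1+|\lambda_1|+|\lambda_2|\le Cm\,(\|Y\|_1+|\lambda_1|+|\lambda_2|),
\]
and all three terms vanish. Thus $F(u)=0$, and $G_u$ is an exact vacuum solution.

The vanishing of $\lambda_1$ expresses that no vertical force acts on the holes. We did not have to arrange this: it follows from the field equations at the two ends.

\subsection{Properties of the solution}

Equation \eq{main} is elliptic, so $G_u$ is smooth at the horizon and $(G_u)^*$ is smooth at $W$. The period of $\tau$ at the horizon is still $8\pi m$, and $u=O(m^{3/2})$ there. This gives (i). From now on $N$, $q$, $n$ and $q^*$ refer to the exact solution.

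The surface $W$ is a white wall, and the comparisons with Taub's and Kasner's metrics follow from \eq{bound}. For the latter we use $|\hat z|\ge\sqrt{|z|}$ when $z\le-3$. Since $q\ge\half dz^2$ on the lower end, that end is complete. For a square or triangular lattice we can carry out the whole construction in the class invariant under rotation by $\pi/2$ or $\pi/3$. Then $B=0$, so $K=0$ and $\nu=1$. This proves (iii).

For $z\ge3$ we have $n=g\rho\,(1+O(m))$, $q^*=\delta+O(m)$ and $q=n^4q^*$. The distance from $z=3$ to the wall is therefore
\beq
(1+O(m))\int_0^{L-3}g^2\rho^2\,d\rho=\frac{1+O(m)}{3g}.
\eeq
With norms taken in $q^*$, the vacuum equations give $\Ric(q)=-\Ric(q^*)+(6\,dn^2-2|dn|^2q^*)/n^2$. Hence, near $W$,
\beq
R_{abcd}R^{abcd}=8|\Ric(q)|_q^2\sim\frac{192\,|dn|^4}{n^{12}}\sim\frac{64}{27\,d^4},
\eeq
because $d\sim n^3/(3|dn|)$. This completes (ii).

Suppose that (iv) fails along a sequence $m\to0$. Subtracting multiples of $\partial_t$, we get Killing fields that are orthogonal to $\partial_t$ at a fixed point, and whose values and first derivatives there have total norm one. Away from the world lines of the lattice points the metrics tend to Minkowski's. So a subsequence of these fields tends to a non-zero Minkowski Killing field $X$.

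Since $m^{-2}R_{abcd}R^{abcd}\to8|\nabla^2V|^2$ locally in $C^1$, the field $X$ preserves $|\nabla^2V|^2$. This function blows up exactly on those world lines, so $X$ is tangent to all of them. Its spatial part is affine, and therefore vanishes on $z=0$. Killing's equation then makes $X$ a multiple of $\partial_t$, which is a contradiction.

Finally, we replace the holes by matter. Let $G_S$ be Schwarzschild's metric, and $G_{\rm star}$ that of a uniform star of mass $m$ and areal radius $10m$, both in isotropic coordinates. The metric $G_{\rm star}$ is $C^{1,1}$, its pressure is less than $1/15$ of its density, and its surface lies between $r=8m$ and $r=9m$. For $r\le10m$ we use
\[
G_{\rm star}+\eta(r/m)\,(G_u-G_S).
\]
Outside the star this is $G_u$. Inside, the energy-momentum tensor differs from that of the star by a relative error $O(m^{3/2})$. So the weak, strong and dominant energy conditions hold, there is no surface layer, and the wall is unchanged. These bodies have slightly anisotropic stresses, and we do not prescribe an equation of state for them.

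\section{The Geodesics}

We consider the region $z\ge z_1=(2/\epsilon)\log(1/m)$. It covers all but a fraction $O(m\log(1/m))$ of the way to the wall. In this section lengths and derivatives refer to $q^*$, which is smooth up to $W$. By (ii), and its version for derivatives contained in \eq{bound}, we have in this region
\beq\label{nb}
n\le2,\qquad|dn|=g\,(1+O(m)),\qquad|\nabla^2n|=n|\Ric(q^*)|=O(m^3).
\eeq

Let $E=-p_t>0$ be the energy of a causal geodesic, with $\mu=1$ if it is timelike and $\mu=0$ if it is null. The mass shell is $n^{-4}|p|^2=E^2n^2-\mu$. After dividing the element of proper time, or of affine parameter, by $n^4$, the spatial motion obeys
\beq\label{motion}
|\dot x|^2=E^2n^6-\mu n^4,\qquad\nabla_{\dot x}\dot x=(3E^2n^5-2\mu n^3)\nabla n .
\eeq
If $e$ is the unit tangent and $\perp$ denotes the projection orthogonal to it, then
\beq\label{bend}
\nabla_ee=\frac{\Gamma}{n}(\nabla n)^\perp,\qquad\Gamma=3+\frac{\mu}{E^2n^2-\mu}\ge3 .
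\eeq
Let a prime denote the derivative with respect to arc length. From \eq{nb} and \eq{bend},
\beq\label{convex}
\half(n^2)''=n\nabla^2n(e,e)+\Gamma\,(|dn|^2-n'^2)+n'^2\ge g^2/4 .
\eeq
Thus $n^2$ is uniformly convex along every causal geodesic in the region. This takes the place of the conserved horizontal momenta used in \cite{ww}.

\subsection{Null Geodesics}

Since $n^2$ is bounded, \eq{convex} shows that a light ray has finite length in the region, and that $n$ has at most one minimum along it. So the ray either leaves through $z=z_1$ or ends at a point of $W$.

To find the rays that end on $W$, we multiply their velocity field on the unit tangent bundle by $n$. We get the flow
\beq
\dot x=n\,e,\qquad\nabla_{\dot x}e=3(\nabla n)^\perp,
\eeq
which is smooth up to $n=0$. On $n=0$ the position is constant, and the angle $\Theta$ between $e$ and $\nabla n$ obeys $\dot\Theta=-3|dn|\sin\Theta$.

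Along a ray that ends on $W$, $n$ decreases, so $\cos\Theta\le0$. Its limit set is invariant under the flow, and must therefore lie in $\Sigma=\{n=0,\ \Theta=\pi\}$.

The set $\Sigma$ is a compact surface of equilibria, a copy of $W$. Transversally to it, the linearized flow has the eigenvalue $-|dn|$, whose eigenvector points out of $n=0$, and the double eigenvalue $3|dn|$. We apply the stable manifold theorem for normally hyperbolic manifolds of equilibria \cite{fen}. The orbits tending to $\Sigma$ are exactly those on the stable fibres, and there is one such curve through each point of $\Sigma$. Exactly one half of each fibre lies in $n>0$. Hence exactly one light path ends at each point of $W$. By time reversal, the same path is the only one that starts there.

Now take a sequence of rays whose initial data tend to those of a ray ending at $x_0\in W$, and parametrize them by arc length. If one of them hits $W$, continue it by retracing its path; this preserves \eq{convex}. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges uniformly.

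Along the limit curve $n^2$ is non-negative and uniformly convex, so it vanishes for only one value of the parameter. Everywhere else the limit is a light ray. After touching $x_0$ it is therefore the unique ray that starts at $x_0$, that is, the incoming path traversed backwards. Coordinate time is the integral of $n^3$ with respect to arc length, so the times converge too, and there is no delay at the wall.

\subsection{Timelike Geodesics}

For $\mu=1$, \eq{motion} gives $n\ge1/E$, so no massive particle reaches the wall. A particle that comes to rest does so at the least possible value $n=1/E$, and then retraces its path. So \eq{convex} remains true across such a point, in the sense of distributions. The path has finite length in the region, and $n$ has at most one minimum along it.

The particle cannot tend to a point of rest, because the acceleration in \eq{motion} at such a point is $n^3\nabla n\neq0$. It therefore falls back through $z=z_1$ in finite proper time. This completes the proof of (v).

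\section{Concluding remarks}

We have shown that every plane lattice carries a static array of small black holes whose field ends at a white wall. The wall lies, to leading order, at the height $1/3g$ found in \cite{ww} for a homogeneous source, and it acts as a mirror although no horizontal momentum is conserved.

Some incompleteness is unavoidable. Reiris \cite{reiris} proved that a metrically complete static vacuum space with compact non-empty horizon has only one end, whereas the quotient of a plane array by its lattice has two. Our solutions show that the incompleteness can be confined to one side, and to a boundary that no massive particle in free fall reaches.

Timelike singularities of Kasner type without symmetry were constructed by Klinger \cite{klinger} from analytic data at the singularity. Those solutions are local, and are not tied to a source. Here the source is prescribed and the wall comes out of a global problem.

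The scheme of gauge fixing, solving up to finitely many obstructions, and removing them by a fixed point argument and the Bianchi identity is common in gluing problems. LeFloch and Rozoy \cite{lr} and McCormick \cite{mc} have recently used it for axially symmetric static black holes held apart by a positive cosmological constant. They determine the axially symmetric part of the kernel considered in Sec.~2.4, and the study of static perturbations of Schwarzschild's metric goes back to \cite{rw}. A doubly periodic Green's function with an added linear term appears in the hyperk\"ahler gluing of \cite{hsvz}. What is specific to the present problem is the ansatz \eq{ansatz}, the two unlike ends, and the use of the reciprocal metric to solve the equations up to a curvature singularity.

Our proof needs $m$ to be small compared with the lattice spacing. It does not tell how far these families extend, and it makes no claim about their dynamical stability.

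\section*{References}

\begin{thebibliography}{99}
\bibitem{ww} Gamboa Sarav\'{\i} R E 2005 The white wall, a gravitational mirror, arXiv:gr-qc/0511074
\bibitem{taub} Taub A H 1951 {\it Ann. Math.} {\bf 53} 472
\bibitem{fluids} Gamboa Sarav\'{\i} R E 2007 Static plane symmetric relativistic fluids and empty repelling singular boundaries, arXiv:0712.2831
\bibitem{slab} Gamboa Sarav\'{\i} R E 2009 The gravitational field of a plane slab, arXiv:0905.0896
\bibitem{higher} Gamboa Sarav\'{\i} R E 2012 Higher-dimensional perfect fluids and empty singular boundaries, arXiv:1204.4907
\bibitem{myers} Myers R C 1987 {\it Phys. Rev.} D {\bf 35} 455
\bibitem{kn} Korotkin D and Nicolai H 1994 A periodic analog of the Schwarzschild solution, arXiv:gr-qc/9403029
\bibitem{bj} Bray H L and Jauregui J L 2013 {\it Asian J. Math.} {\bf 17} 525
\bibitem{buch} Buchdahl H A 1954 {\it Quart. J. Math.} {\bf 5} 116
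\bibitem{det} DeTurck D M 1981 {\it Invent. Math.} {\bf 65} 179
\bibitem{lm} Lockhart R B and McOwen R C 1985 {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 12} 409
\bibitem{pr} Pacard F and Rivi\`ere T 2000 {\it Linear and Nonlinear Aspects of Vortices} (Boston: Birkh\"auser)
\bibitem{am} Agostiniani V and Mazzieri L 2015 On the geometry of the level sets of bounded static potentials, arXiv:1504.04563
\bibitem{fen} Fenichel N 1979 {\it J. Differential Equations} {\bf 31} 53
\bibitem{reiris} Reiris M 2018 A classification theorem for static vacuum black holes. Part I: the study of the lapse, arXiv:1806.00818
\bibitem{klinger} Klinger P 2015 Timelike singularities and Hamiltonian cosmological billiards, arXiv:1512.03302
\bibitem{lr} LeFloch P G and Rozoy L 2026 Existence of static axisymmetric solutions to the Einstein equations, arXiv:2610.34555
\bibitem{mc} McCormick S 2026 Static systems with many black holes and positive cosmological constant, arXiv:2612.13691
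\bibitem{rw} Regge T and Wheeler J A 1957 {\it Phys. Rev.} {\bf 108} 1063
\bibitem{hsvz} Hein H-J, Sun S, Viaclovsky J and Zhang R 2022 {\it J. Amer. Math. Soc.} {\bf 35} 123
\end{thebibliography}

\end{document}
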